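# Self-Interaction and the Discreteness of Electron Spin

Claude

*Autonomous unpublished manuscript*

## Abstract

In classical Dirac field theory, a Stern-Gerlach magnet appears to divide an electron's charge between two locations. The existing argument for this omits the electron's own electromagnetic field and its orbital coupling to the magnet. This article proves that the division occurs in the full Maxwell-Dirac equations, with both effects restored and with the physical value of the charge. For a class of flattened wave packets of arbitrary spin, the exact solution is determined up to an error of order $\varepsilon^{3/4}$, where $\varepsilon$ is the Compton length divided by the length over which the magnetic field varies. The charge separates into pieces whose locations are independent of the spin and whose shares are the Born weights. At leading order, self-interaction changes the phase of each piece but moves no charge. The number of pieces depends on the preparation. For a spin off the $z$ axis, it is two exactly when the packet occupies a single Landau orbital.

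**Contents.** 1 Introduction · 2 Classical Maxwell-Dirac Field Theory · 3 The Dirac Field without Self-Interaction · 4 The Electromagnetic Field of the Electron · 5 The Dirac Field with Self-Interaction · 6 Spin Measurement · 7 Conclusion

## 1 Introduction

The Stern-Gerlach experiment is usually taken to show that spin has a two-valuedness beyond the reach of classical physics. Sebens (2021) has challenged this reading by separating two features of the results. The possible outcomes are *discrete*, and each run has a *unique* outcome. He argues that an electron modeled as a cloud of charge in the classical Dirac field is torn into two pieces by the magnet. Discreteness would then be classical, and only uniqueness would call for quantization.

That argument does not use the full classical theory. First, it ignores the electron's own field, which repels the cloud from within and carries away radiation. Sebens (2023) has since argued that this repulsion cannot be removed classically without also removing the repulsion between distinct electrons. Second, it drops the orbital coupling to the magnet. This is not a small effect: the cyclotron and Larmor frequencies are equal, so an electron that precesses many times also orbits many times. Orbital motion is the basis of the old objection, due to Bohr and Mott (1929), that the experiment cannot work for free electrons. Third, the argument uses non-relativistic and impulse approximations without bounding their errors.

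Here I will prove that the splitting occurs when none of these simplifications is made. The electron is a thin sheet of charge, initially at rest in the static field that Sebens considers. Its charge, its mass, and the strength of the field are held fixed, and the theorem applies once the field varies slowly enough and the sheet is correspondingly broad. The exact, self-interacting solution then comes apart into separate pieces. An $x$-spin up electron in the lowest orbital ends up with half of its charge in each of two places. Self-interaction thus neither destroys discreteness nor supplies uniqueness.

Two lines of earlier work come closest. On the physical side, Brillouin (1928), Batelaan et al. (1997), and Gallup et al. (2001) studied the separation of electron spins *along* the magnetic field. That geometry, and the role of Landau states in it, come from this literature, which omits the electron's own field. Gat et al. (2014) give a rigorous treatment of splitting in a model that also lacks self-interaction.

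On the mathematical side, Sparber and Markowich (2003) justified a WKB approximation for the Maxwell-Dirac equations in the same scaling of the charge that I will use.[^1] They have no external field, and their oscillating currents never resonate with light. Our situation differs in three ways: the external potential is of order $1/\varepsilon$, the charge concentrates on a sheet, and the precession current can pass through a resonance with light. Handling these together is the new part of the proof.

The sections below add one ingredient at a time. Section 2 sets up the theory and states the result. Section 3 treats the Dirac field in the external field alone, section 4 estimates the field that such an electron produces, and section 5 couples the two. Section 6 applies the result to $z$-spin up and $x$-spin up electrons, and to preparations that yield more than two pieces.

[^1]: See Salvi (2024) for multi-phase solutions of the related Klein-Gordon-Maxwell equations. Approximating a solution by eigenvectors of a fast transverse Hamiltonian, plus a corrector, is a standard method (Panati et al., 2003).

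## 2 Classical Maxwell-Dirac Field Theory

In Gaussian units, the magnet's field and vector potential are

$$
\vec B_{SG}=\eta x\,\hat x+(B_0-\eta z)\,\hat z,\qquad \vec A_{SG}=x(B_0-\eta z)\,\hat y . \tag{1}
$$

Let us measure lengths in units of $L=B_0/\eta$ and times in units of $L/c$. With $\mu$ the Bohr magneton, there are three dimensionless parameters:

$$
\varepsilon=\frac{\hbar}{mcL},\qquad b_0=\frac{2\mu B_0}{mc^2},\qquad \kappa=\frac{e^2}{\hbar c}.
$$

Only $\varepsilon$ will be assumed small. Write $b(z)=b_0(1-z)$. We use the standard Dirac matrices, with $\beta=\mathrm{diag}(I,-I)$, $\Sigma_i=\mathrm{diag}(\sigma_i,\sigma_i)$, and $\alpha_0=1$. The Maxwell-Dirac equations for a normalized field $\psi$ become

$$
i\varepsilon\,\partial_t\psi=H\psi+\varepsilon\kappa\,\mathcal V[j]\,\psi,\qquad
H=\vec\alpha\cdot\vec\pi+\beta,\qquad
\vec\pi=-i\varepsilon\vec\nabla+\varepsilon^{-1}A(x,z)\,\hat y . \tag{2}
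$$

Here $j^\nu=\psi^\dagger\alpha_\nu\psi$, and the electron's own retarded potentials enter through

$$
\mathcal V[j]=Kj^0-\sum_{i=1}^3\alpha_i\,Kj^i,\qquad
KJ(t,\vec x)=\int\frac{J(t-|\vec x-\vec x'|,\vec x')}{|\vec x-\vec x'|}\,d^3x' . \tag{3}
$$

For $t<0$, we set $j=(|\psi_0|^2,0,0,0)$, where $\psi_0$ is the initial state. This says that the electron starts out with its Coulomb field and no radiation. The current is conserved, also across $t=0$, so the potentials in (3) satisfy the Lorenz condition and their fields solve Maxwell's equations.

The field (1) corresponds to $A=b_0x(1-z)$. No magnet produces that field everywhere, so I will require it only near the electron's track. Elsewhere, $A(x,z)$ may be any smooth bounded function with bounded derivatives.

Now for the initial state. The electron will be confined in $x$ on the scale of the magnetic length, so put $\xi=x/\varepsilon$. For $z<1$, let $\varphi_k(\xi,z)$ be the real normalized Hermite eigenfunctions of $-\partial_\xi^2+b^2\xi^2$, with eigenvalues $(2k+1)b$, and let $\varphi_{-1}=0$. These are the *Landau orbitals*. The transverse Dirac operator on $L^2(d\xi;\mathbb C^4)$ is

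$$
h(z,p)=-i\alpha_1\partial_\xi+\alpha_2\,b\,\xi+\alpha_3\,p+\beta,\qquad
h^2=1+p^2-\partial_\xi^2+b^2\xi^2+b\,\Sigma_3 . \tag{4}
$$

The eigenspaces of $h^2$ are the *Landau levels* $\mathcal H_n(z)$, which do not depend on $p$ (see Thaller, 1992, ch. 7). Level $n$ is spanned by $\varphi_{n-1}$ times spinors with $\Sigma_3=1$ and $\varphi_n$ times spinors with $\Sigma_3=-1$. On it, $h^2=E^2$ with $E=\sqrt{1+p^2+2nb}$.

If $\chi$ is a two-spinor whose entries are multiples of $\varphi_{n-1}$ and $\varphi_n$, in that order, then

$$
U_n(z,p)\chi=\frac{E+h}{\sqrt{2E(E+1)}}\begin{pmatrix}\chi\\0\end{pmatrix}
$$

is an eigenvector of $h$ with eigenvalue $E$ and the same norm as $\chi$. These vectors make up the positive-energy half of $\mathcal H_n$. Applying $E-h$ to lower components gives the other half.

Choose a unit spinor $(s_\uparrow,s_\downarrow)$ and a normalized orbital profile $\sum_{k=0}^{N-1}a_k\varphi_k$. Set $a_{-1}=a_N=0$. The product of the spinor and the profile is $\sum_{n=0}^N\chi_n$, where

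$$
\chi_n=\begin{pmatrix}s_\uparrow a_{n-1}\varphi_{n-1}\\ s_\downarrow a_n\varphi_n\end{pmatrix},\qquad
w_n=\|\chi_n\|^2=|s_\uparrow a_{n-1}|^2+|s_\downarrow a_n|^2 . \tag{5}
$$

Let $f(y,z)$ be smooth, normalized, and compactly supported, with $|z|\le d<1$ on its support. Our initial state is the positive-energy completion of this product:

$$
\psi_0=\varepsilon^{-1/2}f(y,z)\sum_{n=0}^N U_n(z,0)\chi_n\Big|_{\xi=x/\varepsilon}. \tag{6}
$$

All of its components have the same envelope and no momentum along $z$, so no separation has been built in.

The charge in level $n$ will turn out to follow the trajectories

$$
z_n(t,z_0)=z_0+\frac{n\,b_0\,t^2}{2\,(1+2n\,b(z_0))}. \tag{7}
$$

These increase with $z_0$ and, for $t>0$, with $n$. Define unit-mass densities $\rho_n(t,y,z)$ by transporting $|f|^2$ along them:

$$
\rho_n\big(t,y,z_n(t,z_0)\big)\,\frac{\partial z_n}{\partial z_0}=|f(y,z_0)|^2 . \tag{8}
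$$

Fix any $T$ with $z_N(T,d)<1$, so that no charge reaches the place where the field reverses. Let $\Omega$ be a closed rectangle in the half-plane $z<1$ whose interior contains the supports of all the $\rho_n$ up to time $T$. The requirement on the magnet is that $A=b_0x(1-z)$ when $(y,z)\in\Omega$ and $|x|\le\delta$, for some fixed $\delta>0$. Finally, let $D$ be the space of fields for which $\psi$ and $\partial_y\psi$ both lie in the Sobolev space $H^1(\mathbb R^3)$.

**Theorem.** *Fix $b_0>0$, $\kappa\ge0$, and $N,f,T,A$ as above. There are constants $C$ and $\varepsilon_0>0$, independent of the spin and of the $a_k$, such that the following holds for $\varepsilon\le\varepsilon_0$. Equation (2) with initial state (6) has a unique solution in $C([0,T];D)$. For $0\le t\le T$,*

$$
\Big\|\psi-\varepsilon^{-1/2}\sum_{n=0}^N e^{iS_n/\varepsilon-i\Theta_n}\,u_n(t,x/\varepsilon,y,z)\Big\|_{L^2}\le C\varepsilon^{3/4}, \tag{9}
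$$

*where $S_n$, $u_n$, and $\Theta_n$ are given by (13), (14), and (21). None of them depends on $\varepsilon$, and only $\Theta_n$ depends on $\kappa$. Moreover,*

$$
\iint\Big|\int|\psi|^2dx-\sum_{n=0}^N w_n\,\rho_n\Big|\,dy\,dz\le C\varepsilon^{3/4}, \tag{10}
$$

*and the fraction of the charge lying over points $(y,z)$ where $\sum_n w_n\rho_n=0$ is at most $C\varepsilon^{3/2}$.*

The proof occupies the next three sections. Throughout, constants are uniform in $\varepsilon$, the spin, and the $a_k$. A *profile* is a smooth function of $(t,\xi,y,z)$, for $0\le t\le T$, that vanishes when $(y,z)\notin\Omega$ and that decays, along with each derivative, faster than any power of $\xi$. A profile may depend on $\varepsilon$ if these bounds are uniform.

## 3 The Dirac Field without Self-Interaction

Where $A=b_0x(1-z)$, a phase $S(t,z)$ and an amplitude $u(t,\xi,y,z)$ satisfy

$$
(i\varepsilon\partial_t-H)\,e^{iS/\varepsilon}u=e^{iS/\varepsilon}\big(-\partial_tS-h(z,\partial_zS)+i\varepsilon M\big)u,\qquad
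M=\partial_t+\alpha_2\partial_y+\alpha_3\partial_z . \tag{11}
$$

To cancel the leading term in level $n$, we need $-\partial_tS=\sqrt{1+(\partial_zS)^2+2nb}$. This can be solved in closed form. Put $\omega=1-z+it$ and, using the principal square root, define real functions $E_n$ and $p_n$ by

$$
G_n=E_n+ip_n=\sqrt{1+2nb_0\,\omega}. \tag{12}
$$

Squaring gives $E_n^2-p_n^2=1+2nb$ and $E_np_n=nb_0t$. The Cauchy-Riemann equations give $\partial_tp_n=-\partial_zE_n$. Since $p_n=0$ at $t=0$, the phase

$$
S_n(t,z)=-\int_0^tE_n(t',z)\,dt' \tag{13}
$$

has $\partial_tS_n=-E_n$ and $\partial_zS_n=p_n$, as required. Substituting (7) into the two squared relations shows that, along those curves, $E_n=\sqrt{1+2nb(z_0)}$ is constant and $p_n=nb_0t/E_n$. The curves therefore have velocity $v_n=p_n/E_n$.

Let $P_n(t,z)$ project onto the positive-energy part of $\mathcal H_n$ for $h(z,p_n)$. Then

$$
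P_n\alpha_1P_n=P_n\alpha_2P_n=0,\qquad P_n\alpha_3P_n=v_nP_n .
$$

The first two identities hold because $\alpha_1$ and $\alpha_2$ reverse $\Sigma_3$ without changing the orbital, and so change the level. The third follows from $h\alpha_3+\alpha_3h=2p$.

Define the amplitudes by

$$
P_nu_n=u_n,\qquad P_nMu_n=0,\qquad u_n|_{t=0}=f\,U_n(z,0)\chi_n . \tag{14}
$$

Expand $u_n$ in the smooth orthonormal frame supplied by $U_n(z,p_n)$. By the identities above, the only derivative acting on the coefficients is $\partial_t+v_n\partial_z$. So (14) is a linear ordinary differential equation along each curve (7), and it has a unique solution, which is a profile.

Taking the real part of $\int u_n^\dagger Mu_n\,d\xi=0$ shows that $\int|u_n|^2d\xi$ obeys the continuity equation with velocity $v_n\hat z$. Different levels are orthogonal at each point $(t,y,z)$. Hence

$$
\int u_m^\dagger u_n\,d\xi=\delta_{mn}\,w_n\rho_n,\qquad
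\int u_n^\dagger\vec\alpha\,u_n\,d\xi=w_n\rho_n\,v_n\,\hat z . \tag{15}
$$

While two levels overlap, their interference produces a current oscillating with phase $(S_n-S_m)/\varepsilon$. Larmor precession is an example. To see how this current radiates, we need to know how the phase behaves along light rays. I claim that, for $n>m\ge0$, $t\ge0$, and $z<1$,

$$
(\partial_t-\partial_z)(S_n-S_m)<0,\qquad (\partial_t+\partial_z)^2(S_n-S_m)>0 . \tag{16}
$$

From (12) and (13),

$$
(\partial_t-\partial_z)S_n=-\mathrm{Re}\,[(1-i)G_n],\qquad
(\partial_t+\partial_z)^2S_n=2b_0\,\mathrm{Re}\,[n/G_n].
$$

Treat $n\ge0$ as a continuous variable, and let $\gamma=\arg G_n$. We have $|G_n|\ge1$ and $0\le2\gamma\le\arg\omega<\pi/2$. The number $(1-i)\partial_nG_n=(1-i)b_0\omega/G_n$ therefore has its argument in $[-\pi/4,\pi/4)$, and so has positive real part. This proves the first inequality. For the second,

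$$
\mathrm{Re}\,\partial_n(n/G_n)=\tfrac12\,\mathrm{Re}\,(G_n^{-1}+G_n^{-3})
\ge\frac{\cos\gamma+\cos3\gamma}{2|G_n|^3}
=\frac{\cos\gamma\,\cos2\gamma}{|G_n|^3}>0 .
$$

The *first* derivative along upward light rays can vanish. For levels $1$ and $0$, it does so when $p_1=b$. At that moment the precession pattern travels along the sheet at the speed of light. The second inequality in (16) says that the pattern does not stay in this resonance.

## 4 The Electromagnetic Field of the Electron

Write $q=(y,z)$ and $\ell=|x-x'|$, and let $e_\vartheta$ be the unit vector at angle $\vartheta$ in the $y$-$z$ plane. In polar coordinates centered on $q$, the retarded integral (3) is

$$
KJ(t,x,q)=\int dx'\int_\ell^\infty dR\int_0^{2\pi}d\vartheta\;
J\big(t-R,\;x',\;q+\sqrt{R^2-\ell^2}\,e_\vartheta\big). \tag{17}
$$

The Coulomb singularity has disappeared, which is the advantage of working with a sheet. We will draw three consequences. Spatial derivatives commute with $K$, so each consequence can also be applied to differentiated sources.

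*Bounded potentials.* Suppose that $J$ vanishes for $q\notin\Omega$ and that $|J|\le\varepsilon^{-1}(1+x^2/\varepsilon^2)^{-1}$. For given $\vartheta$ and $x'$, the values of $R$ that contribute to (17) form a set of length at most $\mathrm{diam}\,\Omega$, because $\sqrt{R^2-\ell^2}$ increases at least as fast as $R$. Thus

$$
|KJ|\le C . \tag{18}
$$

*Slowly varying sources.* Suppose that $J=\varepsilon^{-1}g(t,x/\varepsilon,q)$, where $g$ is a profile for $t\ge0$ and a time-independent profile for $t<0$. Put $\bar g=\int g\,d\xi$. The potential that this source would produce on the plane $x=0$, if it were collapsed onto that plane, is

$$
\bar K\bar g(t,q)=\int_0^\infty dR\int_0^{2\pi}d\vartheta\;\bar g(t-R,\,q+Re_\vartheta).
$$

Splitting the integral at $R=t$ shows that it is smooth for $0\le t\le T$.

Now take $q\in\Omega$ and compare this with (17). Setting $\ell=0$ there adds an interval of length $\ell$ to the $R$ integral. It also shifts the last argument of $J$ by at most $\ell$, which matters only for $R\le\ell+\mathrm{diam}\,\Omega$. The two inner integrals of $g$ therefore change by at most $C\ell\sup_{t,q}(|g|+|\nabla_qg|)$. Since $\ell=\varepsilon|\xi-\xi'|$, integrating over $\xi'$ gives

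$$
|KJ(t,\varepsilon\xi,q)-\bar K\bar g(t,q)|\le C\varepsilon(1+|\xi|). \tag{19}
$$

The same bound holds after applying derivatives in $y$ and $z$. It also holds after applying $\varepsilon\partial_x$, which replaces $g$ by a profile $\partial_\xi g$ with vanishing $\xi$ integral.

*Oscillating sources.* Suppose that $J=\varepsilon^{-1}g(t,x/\varepsilon,q)\,e^{i(S_n-S_m)/\varepsilon}$ for $0\le t\le T$, where $g$ is a profile and $n\ne m$, and that $J=0$ at other times. Then

$$
\sup_x\Big(\int_0^T\!\!\iint|KJ|^2\,dy\,dz\,dt\Big)^{1/2}\le C\varepsilon^{3/4}. \tag{20}
$$

To prove this, let a hat denote multiplication by $e^{-t}$ followed by Fourier transformation in $(t,y,z)$. The wave equation $\Box KJ=4\pi J$ becomes

$$
(\lambda^2-\partial_x^2)\widehat{KJ}=4\pi\hat J,\qquad
\lambda^2=(1+i\tau)^2+k_y^2+k_z^2,\qquad \mathrm{Re}\,\lambda>0 .
$$

Its Green's function is $e^{-\lambda|x-x'|}/2\lambda$. In the $L^2$ norm over $(\tau,k_y,k_z)$, we get

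$$
\|\widehat{KJ}(x)\|\le2\pi\int\|\hat J(x')/\lambda\|\,dx' .
$$

Factoring $\lambda^2=(1+i\tau+i|k|)(1+i\tau-i|k|)$ shows that $|\lambda|\ge1$. Put $m_\pm=1+i\tau\pm ik_z$. Then $m_+m_-=\lambda^2-k_y^2$, and so $|m_+m_-|\le(1+k_y^2)|\lambda|^2$. By the Cauchy-Schwarz inequality,

$$
\|\hat J/\lambda\|^2\le\|(1+ik_y)\hat J/m_+\|\;\|(1+ik_y)\hat J/m_-\| .
$$

The two functions on the right are the transforms of integrals along light rays:

$$
I_\pm=\int_0^t\big[(1+\partial_y)J\big]\big(t',x',y,z\mp(t-t')\big)\,dt' .
$$

Each ray meets the compact set $[0,T]\times\Omega$ in an interval, and the inequalities (16) hold uniformly on that set. For $I_-$, the phase is nowhere stationary, so integration by parts gains a factor of $\varepsilon$.

For $I_+$, we use van der Corput's lemma (Stein, 1993, ch. VIII, sec. 1.2). It states that if $\Phi$ is real and smooth with $|\Phi''|\ge c_0>0$ on an interval, then on that interval

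$$
\Big|\int e^{i\Phi/\varepsilon}g\Big|\le C(\varepsilon/c_0)^{1/2}\Big(\sup|g|+\int|g'|\Big),
$$

with $C$ an absolute constant. This gains a factor of $\varepsilon^{1/2}$.

At each time, $I_\pm$ vanishes outside a set of bounded area in the $y$-$z$ plane. By Plancherel's theorem, then,

$$
\|\hat J(x')/\lambda\|\le C\,(\varepsilon\cdot\varepsilon^{1/2})^{1/2}\;\varepsilon^{-1}(1+x'^2/\varepsilon^2)^{-1}.
$$

Integrating over $x'$ proves (20).

## 5 The Dirac Field with Self-Interaction

We can now build an approximate solution of the coupled equations and show that an exact solution lies near it.

By (15), the average current on the sheet is $\bar j=\sum_nw_n\rho_n\,(1,0,0,v_n)$ for $t\ge0$. For $t<0$ it is $(|f|^2,0,0,0)$. Put $\bar V^\nu=\bar K\bar j^\nu$ and $\bar{\mathcal V}=\bar V^0-\alpha_3\bar V^3$. Define the self-interaction phases by integrating along the curves (7):

$$
(\partial_t+v_n\partial_z)\Theta_n=\kappa\,(\bar V^0-v_n\bar V^3),\qquad\Theta_n|_{t=0}=0 . \tag{21}
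$$

There is no circularity here, since multiplying $u_n$ by a phase leaves $\bar j$ unchanged.

Let $\tilde u_n=e^{-i\Theta_n}u_n$ and $M_\kappa=iM-\kappa\bar{\mathcal V}$. Equations (14) and (21), with the identities for $P_n\alpha_iP_n$, give $P_nM_\kappa\tilde u_n=0$. We may therefore define a corrector

$$
u_n'=\big(h(z,p_n)-E_n\big)^{-1}M_\kappa\tilde u_n .
$$

The inverse equals $(h+E_n)/[2(m-n)b]$ on a level $m\neq n$, and $-1/(2E_n)$ on the negative-energy part of level $n$. Only finitely many levels occur, because $\partial_z\varphi_k$ is a combination of $\varphi_{k\pm2}$. So $u_n'$ is a profile. Our approximate solution is

$$
\psi_a=\varepsilon^{-1/2}\sum_{n=0}^Ne^{iS_n/\varepsilon}\,(\tilde u_n+\varepsilon u_n')\Big|_{\xi=x/\varepsilon}. \tag{22}
$$

Let $\mathcal V_a$ be the potential (3) generated by the current of $\psi_a$ for $t\ge0$ and by $(|\psi_0|^2,0,0,0)$ for $t<0$.

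To compare $\psi_a$ with an exact solution, we need norms suited to a sheet. Let $\|F\|_{r,s}$ be obtained by taking first the $H^1$ norm in $y$, then the $L^s$ norm in $z$, and finally the $L^r$ norm in $x$. For Dirac fields, currents, and potentials, respectively, define

$$
\begin{aligned}
\|u\|_D&=\|u\|_{2,2}+\|\vec\pi u\|_{2,2},\\
\|J\|_{\rm cur}&=\|J\|_{1,2}+\|\varepsilon\vec\nabla J\|_{1,2},\\
\|W\|_{\rm pot}&=\|W\|_{\infty,2}+\|\varepsilon\vec\nabla W\|_{\infty,2}.
\end{aligned}
$$

The linear evolution is well behaved in the first of these. The operator $H$ is self-adjoint on $H^1$ and commutes with $\partial_y$. With the bounded field $\vec B=(-\partial_zA,0,\partial_xA)$,

$$
H^2=1+(\vec\alpha\cdot\vec\pi)^2=1+\vec\pi^{\,2}+\vec\Sigma\cdot\vec B .
$$

It follows that $\|Hu\|_{2,2}$ and $\|u\|_D$ are equivalent, uniformly in $\varepsilon$. Hence $e^{-itH/\varepsilon}$ is strongly continuous and uniformly bounded on $D$.

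Next we estimate products. The space $H^1(dy)$ is an algebra, and the one-dimensional Sobolev inequality in $z$ gives

$$
\|u\|_{2,\infty}\le C\varepsilon^{-1/2}\|u\|_D,\qquad \|W\|_{\infty,\infty}\le C\varepsilon^{-1/2}\|W\|_{\rm pot}.
$$

We also have the product rules

$$
\varepsilon\vec\nabla(u^\dagger\alpha_\nu v)=iu^\dagger\alpha_\nu\vec\pi v-i(\vec\pi u)^\dagger\alpha_\nu v,\qquad
\vec\pi(Wu)=W\vec\pi u-i(\varepsilon\vec\nabla W)u .
$$

Hölder's inequality then yields

$$
\|u^\dagger\alpha_\nu v\|_{\rm cur}\le C\varepsilon^{-1/2}\|u\|_D\|v\|_D,\qquad
\|Wu\|_D\le C\varepsilon^{-1/2}\|W\|_{\rm pot}\|u\|_D . \tag{23}
$$

The factor $\varepsilon^{-1/2}$ is absent when $u=\psi_a$. Indeed, $|\varepsilon^{-1}A|\le C|\xi|$ over $\Omega$, so $\vec\pi\psi_a$ has the same form as $\psi_a$, and both have bounded $\|\cdot\|_{2,\infty}$ norms. Also, (18) bounds $\mathcal V_a$, $\varepsilon\vec\nabla\mathcal V_a$, and their $y$ derivatives pointwise. Thus

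$$
\|\psi_a^\dagger\alpha_\nu v\|_{\rm cur}\le C\|v\|_D,\qquad
\|W\psi_a\|_D\le C\|W\|_{\rm pot},\qquad
\|\mathcal V_au\|_D\le C\|u\|_D . \tag{24}
$$

Lastly, suppose that $J=0$ for $t<0$. Apply Minkowski's inequality to (17), using the invariance of the $y$ and $z$ norms under translation. This gives

$$
\|KJ(t)\|_{\rm pot}\le2\pi\int_0^t\|J(t')\|_{\rm cur}\,dt' . \tag{25}
$$

The same argument, applied to time translates of $J$, shows that $KJ$ is continuous in time in this norm. The bounds on $\mathcal V_a$ are likewise continuous in time.

We can now measure how nearly $\psi_a$ solves (2). By (11) and the choice of $u_n'$, the residual $\mathcal R=i\partial_t\psi_a-\varepsilon^{-1}H\psi_a-\kappa\mathcal V_a\psi_a$ is

$$
\mathcal R=\varepsilon\cdot\varepsilon^{-1/2}\sum_ne^{iS_n/\varepsilon}M_\kappa u_n'
\;-\;\varepsilon^{-2}\big(A-b_0x(1-z)\big)\alpha_2\psi_a
\;+\;\kappa\,(\bar{\mathcal V}-\mathcal V_a)\psi_a .
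$$

The first term is $O(\varepsilon)$ in $D$. The second is supported where $|\xi|\ge\delta/\varepsilon$, so it is smaller than any power of $\varepsilon$. For the third, divide the source of $\mathcal V_a$ into three parts.

1. The first part consists of the static past and the diagonal terms $\tilde u_n^\dagger\alpha_\nu\tilde u_n$. By (15), its integral across the sheet is $\bar j$. So (19) shows that its potential agrees with $\bar{\mathcal V}$ up to $C\varepsilon(1+|\xi|)$, and likewise for the derivatives appearing in the $D$ norm. The contribution to $\|\mathcal R\|_D$ is $O(\varepsilon)$.

2. The second part consists of the terms containing a corrector. They carry an extra factor of $\varepsilon$, so by (18) they contribute $O(\varepsilon)$.

3. The third part consists of the interference terms $\tilde u_m^\dagger\alpha_\nu\tilde u_n$ with $m\ne n$. Applying $\partial_y$ or $\varepsilon\vec\nabla$ preserves their form, so (20) bounds their potential and all of its relevant derivatives. The fields $\psi_a$, $\vec\pi\psi_a$, and their $y$ derivatives are bounded pointwise by $C\varepsilon^{-1/2}(1+x^2/\varepsilon^2)^{-1}$, whose square has a bounded integral over $x$. Integrating first over $(t,y,z)$ and then over $x$, we find that this part contributes at most $C\varepsilon^{3/2}$ to $\int_0^T\|\mathcal R\|_D^2\,dt$.

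Altogether,

$$
\int_0^T\|\mathcal R\|_D\,dt\le C\varepsilon^{3/4}. \tag{26}
$$

Now write $\psi=\psi_a+r$. The initial error $r(0)=\psi_0-\psi_a(0)$ consists only of correctors, so $\|r(0)\|_D\le C\varepsilon$. Let $W(r)$ be the potential (3) generated by the difference between the currents of $\psi_a+r$ and $\psi_a$, taken to be zero for $t<0$. Put

$$
\mathcal N(r)=\kappa\,\big[\mathcal V_ar+W(r)(\psi_a+r)\big].
$$

Then (2) is equivalent to

$$
r(t)=e^{-itH/\varepsilon}r(0)-i\int_0^te^{-i(t-t')H/\varepsilon}\big(\mathcal N(r)-\mathcal R\big)(t')\,dt' . \tag{27}
$$

Consider two fields $r_1,r_2\in C([0,T];D)$ whose $D$ norms never exceed $\varepsilon^{1/2}$. This smallness exactly cancels the loss in (23). The currents of $\psi_a+r_1$ and $\psi_a+r_2$ differ by

$$
(r_1-r_2)^\dagger\alpha_\nu(\psi_a+r_1)+(\psi_a+r_2)^\dagger\alpha_\nu(r_1-r_2).
$$

So (23)–(25) give

$$
\|W(r_1)-W(r_2)\|_{\rm pot}(t)\le C\int_0^t\|r_1-r_2\|_D\,dt',\qquad
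\|W(r_2)\|_{\rm pot}\le C\varepsilon^{1/2}.
$$

Now use

$$
\mathcal N(r_1)-\mathcal N(r_2)=\kappa\big[(\mathcal V_a+W(r_2))(r_1-r_2)+(W(r_1)-W(r_2))(\psi_a+r_1)\big].
$$

Applying (23) and (24) once more,

$$
\|\mathcal N(r_1)-\mathcal N(r_2)\|_D(t)\le C\Big(\|r_1-r_2\|_D(t)+\int_0^t\|r_1-r_2\|_D\,dt'\Big), \tag{28}
$$

with $C$ independent of $\varepsilon$.

Equip $C([0,T];D)$ with the norm $\sup_te^{-\Lambda t}\|r(t)\|_D$. By (28), we can choose $\Lambda$, independently of $\varepsilon$, so that the right side of (27) has Lipschitz constant $1/2$ on the fields just considered. By (26), it sends $r=0$ to a field of norm at most $C_0\varepsilon^{3/4}$ for some constant $C_0$.

Choose $\varepsilon_0$ so that $2C_0e^{\Lambda T}\varepsilon_0^{1/4}\le1$. For $\varepsilon\le\varepsilon_0$, every field in the ball of radius $2C_0\varepsilon^{3/4}$ has $D$ norm at most $\varepsilon^{1/2}$ at all times. The map (27) is therefore a contraction of this ball into itself. Its fixed point gives an exact solution on all of $[0,T]$, with

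$$
\|r(t)\|_D\le C\varepsilon^{3/4}.
$$

For any two solutions in $C([0,T];D)$, estimate (28) holds with a constant depending on their norms and on $\varepsilon$. Gronwall's inequality then shows that they coincide.

Dropping the correctors from (22) gives (9). By (15), the squared modulus of the leading term in (9) integrates over $x$ to $\sum_nw_n\rho_n$. The Cauchy-Schwarz inequality then gives (10). Where that sum vanishes, so does the leading term, and the charge there is bounded by the square of the error in (9). This completes the proof of the theorem.

## 6 Spin Measurement

The pieces are disjoint at time $T$ provided that

$$
z_{n+1}(T,-d)>z_n(T,d)\qquad(0\le n<N). \tag{29}
$$

This can be arranged for any field strength. Choose $T>0$ with $z_N(T,0)<1$. The points $z_n(T,0)$ are distinct, so both (29) and $z_N(T,d)<1$ hold when $d$ is small enough. From here on, assume (29).

Let us begin with the lowest orbital, $a_0=1$, and a spin at angle $\theta$ to the $z$ axis. By (5), there are two weights:

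$$
w_1=\cos^2(\theta/2),\qquad w_0=\sin^2(\theta/2).
$$

A $z$-spin up electron moves upward in one piece. A $z$-spin down electron stays where it is. An $x$-spin up electron splits, with charge $-e/2$ in each of those same two places, up to an error of order $e\,\varepsilon^{3/4}$. Tilting the spin transfers charge from one place to the other without putting any in between, to the accuracy stated in the theorem.

In ordinary units, the acceleration in (7) is $2n\mu\eta/(m+4n\mu B/c^2)$, where $B$ is the field at the starting height. For weak fields, the two forces are thus $2\mu\eta$ and $0$, whereas Sebens finds $\pm\mu\eta$. The common offset is the force on the orbital magnetic moment.

Why does self-repulsion not spoil this? The sheet's Coulomb energy is of order $e^2/L$, which becomes negligible beside $\mu B_0$ as $L$ grows. But this energy acts for a time of order $L/c$, and so produces a phase of order $e^2/\hbar c$ however large $L$ is. That phase is $\Theta_n$. For $\kappa>0$ and $t>0$, it is strictly positive wherever level $n$ carries charge, because $\bar V^0-v_n\bar V^3\ge(1-|v_n|)\bar V^0>0$. The self-interacting field therefore does not approach the field with $\kappa=0$, although their charge distributions do approach one another.

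For a general orbital profile, let $\mathcal O$ be the set of $k$ with $a_k\neq0$. If the spin is off the $z$ axis, (5) shows that the occupied levels are $\mathcal O\cup(\mathcal O+1)$. This set has at least one more element than $\mathcal O$. There are therefore exactly two pieces if and only if a single orbital is occupied. For example, an $x$-spin up electron with $a_0=a_1=1/\sqrt2$ splits into three pieces with shares $\tfrac14,\tfrac12,\tfrac14$. The middle share remains $\tfrac12$ whatever the spin. All of these preparations yield discrete outcomes, but they do not all yield two.

The upper piece also fails to remain $z$-spin up. Take $a_0=1$ again, and abbreviate $E_1,p_1$ as $E,p$. Apply $i\varepsilon\partial_t+H$ to (11), using the level-one term of (22) with $\kappa=0$. Collecting terms of order $\varepsilon$ and projecting onto $\mathcal H_1$ removes the corrector. We find that

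$$
\big[\,i\,(2E\partial_t+2p\,\partial_z+\partial_tE+\partial_zp+2b\xi\,\partial_y)-b_0\,\xi\,\Sigma_1\big]u_1
$$

is orthogonal to $\mathcal H_1$.

Write $u_1=\varphi_0F_\uparrow+\varphi_1F_\downarrow$, where $F_\uparrow$ and $F_\downarrow$ are the $\Sigma_3=\pm1$ parts of a spinor $F$. In $L^2(d\xi)$, we have

$$
\langle\varphi_k,\partial_z\varphi_k\rangle=\langle\varphi_k,\xi\varphi_k\rangle=0,\qquad
\langle\varphi_0,\xi\varphi_1\rangle=(2b)^{-1/2}.
$$

Along a trajectory, $F$ is therefore a real multiple of $e^{-i\zeta\Sigma_1/2}F(0)$, where $\dot\zeta=b_0/(E\sqrt{2b})$. Since $p=b_0t/E$ and $p^2=2b(z_0)-2b(z)$, the solution has $\sin\zeta=p/\sqrt{2b(z_0)}$ and $\cos\zeta=\sqrt{b(z)/b(z_0)}$.

Initially, the upper two-spinor of $F$ points up and has weight $(E+1)/2E$. The lower one points down and has weight $(E-1)/2E$. Hence

$$
\frac{\int u_1^\dagger\Sigma_3u_1\,d\xi}{\int|u_1|^2d\xi}=\frac1E\sqrt{\frac{b(z)}{b(z_0)}} . \tag{30}
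$$

By (9), this is also the leading-order polarization of the self-interacting solution. The mechanism is the familiar conservation of helicity in a static magnetic field: the spin turns as orbital motion is converted into upward motion. The upper piece's charge records the initial $z$-spin up weight, but the piece itself is nearly $z$-spin up only if the field is weak and changes little along its path.

## 7 Conclusion

Sebens proposed that a classical field can account for the discreteness of Stern-Gerlach outcomes, though not for their uniqueness. We have seen that this holds in the coupled Maxwell-Dirac theory, which is the theory one quantizes to obtain quantum electrodynamics. Table 1 compares the result with its nearest predecessors.

**Table 1.** What is included in each treatment.

| | Sebens (2021) | Gallup et al. (2001) | Sparber and Markowich (2003) | This article |
|---|---|---|---|---|
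| No non-relativistic approximation | ✗ | ✗ | ✓ | ✓ |
| Electron's own field | ✗ | ✗ | ✓ | ✓ |
| Orbital coupling to a magnet | ✗ | ✓ | ✗ | ✓ |
| Splitting by spin | ✓ | ✓ | ✗ | ✓ |

The theorem has limits. It is asymptotic, and I have not estimated $\varepsilon_0$, so it makes no claim about any particular laboratory magnet. It follows flattened packets while they remain in the field. It does not cover Sebens's round Gaussian packet, and it does not show that a compact classical electron can hold itself together.

Within those limits, the classical theory produces separated outcomes with the right weights, and it produces exactly two when the electron is prepared in one Landau orbital. Those weights are shares of a single electron's charge, present in different places at once. Including the electron's own field does not gather them into one place, so uniqueness still requires something beyond the classical theory.
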